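\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\ez{\epsilon}
\def\gz{\gamma}
\def\dz{\delta}
\def\p{\partial}
\def\N{\mathcal N}
\def\RR{\mathcal R}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Global existence and blow-up for the $2$-$D$ massless Dirac equation with arbitrary cubic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ We determine all cubic nonlinearities for which small localized data for the massless Dirac equation in the plane give global solutions that decay like free ones. The criterion is the uniform stability of a scalar ordinary differential equation. It holds for every charge-conserving nonlinearity, including the Kerr nonlinearity of honeycomb structures, and the data need only decay slightly faster than the scaling rate. For gauge-invariant nonlinearities the criterion is also necessary for global existence itself. When it fails, every nonzero smooth compactly supported profile of small amplitude $\ez$ blows up, and we compute $\lim_{\ez\to0}\ez^2\log T_\ez$ for the lifespan $T_\ez$.

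\bigskip
\noindent{\bf Keywords}\ \ cubic Dirac equation $\cdot$ weak null condition $\cdot$ modified scattering $\cdot$ blow-up $\cdot$ lifespan

\bigskip
\noindent{\bf Mathematics Subject Classifications (2020)}\ \ 35Q41 $\cdot$ 35B40 $\cdot$ 35B44

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq}
i\gz^\mu\p_\mu\psi=F(\psi),\qquad \psi(0,x)=\psi_0(x),
\end{equation}
for $\psi:\mathbb R^{1+2}\to\mathbb C^2$. The Dirac matrices obey $\gz^\mu\gz^\nu+\gz^\nu\gz^\mu=-2g^{\mu\nu}I_2$ and $(\gz^\mu)^*=-g_{\mu\nu}\gz^\nu$, with $g=\mathrm{diag}(-1,1,1)$. The only assumption on $F$ is that it is \emph{cubic}: its components are homogeneous polynomials of degree three in $\psi$ and $\bar\psi$. With $\alpha^j=\gz^0\gz^j$, $j=1,2$, the equation reads
\[
D\psi=\N(\psi),\qquad D:=\p_t+\alpha^j\p_j,\qquad \N:=-i\gz^0F.
\]
We write $S(t)$ for the free propagator, $\jb{w}=(1+|w|^2)^{1/2}$, and $x=r\omega$ with $\omega=(\cos\theta,\sin\theta)$.

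For the Soler and Thirring nonlinearities, small data global existence at critical regularity is due to Bournaveas and Candy \cite{BC}, and to Bejenaru and Herr \cite{BH} in the massive case. Dong and Li \cite{DL} obtained pointwise decay for the Soler model with compactly supported data. Zhang \cite{Z} treated
\begin{equation}\label{FH}
F(\psi)=(\psi^*H\psi)\psi,\qquad H\in\mathbb C^{2\times2},
\end{equation}
and proved global existence with $|\psi|\lesssim\ez\jb{t+r}^{-1/2}\jb{t-r}^{-1/2}$ when $\jb x^{k+1}\nabla^k\psi_0$, $k\le3$, has size $\ez\ll1$ in $L^1\cap L^2$. Dong, Li and Zhao \cite{DLZ} allowed a class of data with large charge, for Hermitian $H$. See also \cite{CHN} on large solutions of cubic Dirac equations.

The results of \cite{BC,DL,Z,DLZ} rest on a null structure, which \eqref{FH} has for every $H$. It is absent from the model for wave packets in honeycomb structures \cite{FW,AS}, in which $\gz^0=\mathrm{diag}(1,-1)$, $\beta_1,\beta_2\in\mathbb R$ and
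\begin{equation}\label{kerr}
\N(\psi)=-i\big((\beta_1|\psi_1|^2+2\beta_2|\psi_2|^2)\psi_1,\ (\beta_1|\psi_2|^2+2\beta_2|\psi_1|^2)\psi_2\big).
\end{equation}
Fefferman and Weinstein \cite{FW} asked about global existence for this model. The local theory is in \cite{Lee}, and the missing null structure is identified as the obstacle in \cite{Bor}.

Let $e(\theta)$ be the unit eigenvector of $\omega_j\alpha^j$ with eigenvalue $1$ fixed in Sect.~\ref{s2}. Inserting $\psi\approx r^{-1/2}A(\log r)e(\theta)$ in the equation along an outgoing ray gives the \emph{reduced equation}
\begin{equation}\label{ode}
\frac{dA}{ds}=P_\theta(A):=e(\theta)^*\N\big(Ae(\theta)\big),\qquad A\in\mathbb C.
\end{equation}
The null condition is $P_\theta\equiv0$. We replace it by the following condition.
\begin{itemize}
\item[(S)] There is $K$ such that, for every $\theta$, every solution of \eqref{ode} exists for $s\ge0$ and satisfies $|A(s)|\le K|A(0)|$.
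\end{itemize}

Reduced equations of this kind go back to H\"ormander \cite{Ho} and underlie the weak null condition of Lindblad and Rodnianski \cite{LR}. For cubic wave equations in the plane, global existence under Agemi's sign condition and its extensions to systems was proved in \cite{Ku,Hos,KMuS,KMS}. We follow these papers in combining slowly growing energies with integration along rays. The closest result to the sufficiency of (S) is Keir's theorem \cite{Ke} on quadratic wave systems in three dimensions. It assumes that the reduced solutions are bounded and, in addition, stable under decaying perturbations.

\vspace{0.5em}
\noindent{\bf Major difficulties and key ideas.} Condition (S) does not come with a smooth Lyapunov function, and the forward flow of \eqref{ode} may amplify errors. We therefore compare $\psi$ with the exact solution of \eqref{ode} that has the same \emph{final} value. The errors decay exponentially in $s$ and the Lipschitz constant is small, so a backward Gronwall argument applies. Together with Brouwer's theorem, this comparison also shows that (S) is necessary.

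Blow-up for \eqref{ode} does not by itself imply blow-up for \eqref{eq}: the approximation fails before the singularity, and there is no positivity to exploit. We choose a point at which the predicted blow-up surface is spacelike, and apply a very large Lorentz boost. In the new frame the solution varies slowly compared with its growth rate. We then prove that slow variation reproduces itself each time the amplitude is multiplied by a large factor. For ODE-type blow-up of wave equations, treated by other methods, see \cite{CF,MZ,Sp}. For sharp lifespans of quasilinear waves see \cite{Ho,Al}.

We measure the data by
\[
\|\psi_0\|_\kappa:=\sum_{k\le3}\big\|\jb x^{k+\kappa-\frac12}\nabla^k\psi_0\big\|_{L^2}.
\]
This corresponds to the decay $|x|^{-1/2-\kappa}$. The scale-invariant rate is $\kappa=0$.

\begin{thm}\label{thm1}
Let $F$ be cubic.
\begin{itemize}
\item[$i)$] Assume {\rm(S)}, and let $0<\kappa<1$, $0<\kappa_1<\min(\kappa,\frac12)$. There is $\ez_0>0$ such that, if $\|\psi_0\|_\kappa\le\ez\le\ez_0$, then \eqref{eq} has a unique locally bounded global solution, and
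\begin{equation}\label{decay}
|\psi(t,x)|\lesssim\ez\jb{t+r}^{-\frac12}\jb{t-r}^{-\kappa}.
\end{equation}
Moreover, there are solutions $A(\cdot\,;u,\theta)$ of \eqref{ode} such that
\begin{equation}\label{asym}
\big|\psi(t,x)-r^{-\frac12}A(\log r;t-r,\theta)e(\theta)\big|\lesssim\ez r^{-\frac12-\kappa_1}\qquad\text{for } r\ge\jb{t-r}.
\end{equation}
\item[$ii)$] If {\rm(S)} fails, there are $\eta>0$ and smooth data $\psi_0^n$, supported in the unit disc and tending to $0$ in $C^\infty$, whose maximal solutions satisfy $\sup_{t\ge0,x}\jb{t+r}^{1/2}|\psi^n|\ge\eta$.
\end{itemize}
\end{thm}

Thus the conclusion of \cite[Theorem 1.1]{Z} holds for a cubic $F$ if and only if (S) holds.

If $F$ is gauge invariant, that is, $F(e^{i\varphi}z)=e^{i\varphi}F(z)$, then
\begin{equation}\label{G}
P_\theta(A)=c(\theta)|A|^2A,\qquad c(\theta)=-ie(\theta)^*\gz^0F(e(\theta)),
\end{equation}
and (S) means that $\re c\le0$. For $f\in C_c^\infty(\mathbb R^2;\mathbb C^2)$ define the radiation field
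\begin{equation}\label{rad}
\RR_f(u,\theta):=-\frac1{\sqrt2\,\pi}\int_{\omega\cdot y>-u}\frac{e(\theta)^*(\omega\cdot\nabla f)(y)}{\sqrt{u+\omega\cdot y}}\,dy.
\end{equation}

\begin{thm}\label{thm2}
Let $F$ be cubic, assume \eqref{G}, and suppose that $\re c(\theta)>0$ for some $\theta$. Let $0\ne f\in C_c^\infty$, and let $T_\ez$ be the lifespan of the smooth solution with data $\ez f$. Then $T_\ez<\infty$ for all small $\ez>0$, and
\begin{equation}\label{life}
\lim_{\ez\to0}\ez^2\log T_\ez=\sigma_*:=\Big(\max_{u,\theta}\,2\re c(\theta)\,|\RR_f(u,\theta)|^2\Big)^{-1}\in(0,\infty).
\end{equation}
\end{thm}

The complex multiples of the vectors $e(\theta)$ are exactly the spinors with $z^*\gz^0z=0$. The two theorems therefore give a complete dichotomy in the gauge-invariant class.

\begin{cor}
Let $F$ be cubic and gauge invariant, and let $0<\kappa<1$. All data with $\|\psi_0\|_\kappa$ sufficiently small give global solutions if and only if
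\[
\im\big(z^*\gz^0F(z)\big)\le0\quad\text{whenever}\quad z^*\gz^0z=0.
\]
\end{cor}

\begin{rem}
Every cubic nonlinearity that conserves charge, $\re z^*\N(z)=0$, satisfies {\rm(S)} with $K=1$. For \eqref{kerr} we have $c=-\frac i2(\beta_1+2\beta_2)$. Small localized solutions are therefore global, and \eqref{asym} holds with the logarithmic phase correction $A=A_+e^{c|A_+|^2\log r}$, $A_+=A_+(u,\theta)$.
\end{rem}

\begin{rem}
For \eqref{FH} we have $c\equiv0$. The data of \cite{Z} are small in $\|\cdot\|_\kappa$ for each $\kappa<1$, so \eqref{decay} improves the decay in the main theorem there. (The proof in \cite{Z} also reaches the exponent $1$, with a loss of $\log(2+t)$.) Theorem \ref{thm1} needs no $L^1$ condition, and for $\kappa<\frac12$ the charge may be infinite. By interpolation and Hardy's inequality, the two-dimensional data of \cite{DLZ} are small in $\|\cdot\|_{1/4}$.

No negative $\kappa$ is admissible, even for \eqref{FH}. Indeed, for $H=i\gz^0$ there are spatially constant solutions that blow up. By finite propagation speed, some $f\in C_c^\infty(\mathbb R^2\setminus\{0\})$ then leads to blow-up. So does $f_R=R^{-1/2}f(\cdot/R)$, and $\|f_R\|_\kappa\sim R^\kappa$ for large $R$. We do not treat the endpoint $\kappa=0$.
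\end{rem}

\begin{rem}
Without \eqref{G}, the alternative in Theorem \ref{thm1} $ii)$ need not be blow-up. In the real representation of Sect.~\ref{s2}, take $\N(\psi)=i|\re\psi|^2\re\psi$. Then $P_\theta(A)=i(\re A)^3$ violates {\rm(S)}, but all smooth solutions are global, because $\re\psi$ is a free wave. When both {\rm(S)} and \eqref{G} fail, we do not decide in general between blow-up and slower decay.
\end{rem}

In \cite{Z,DLZ}, linear scattering for \eqref{FH} is proved, in higher Sobolev norms, when $H=\gz^0$. In $L^2$ it holds for every $H$, and more generally under the null condition.

\begin{thm}\label{thm3}
In Theorem \ref{thm1} $i)$, suppose that $P_\theta\equiv0$ and $\kappa\ge\frac12$. Then there is $\psi^+\in L^2$ with $\|\psi(t)-S(t)\psi^+\|_{L^2}\lesssim\ez^3\jb t^{-\kappa_1}$.
\end{thm}

\section{Preliminaries}\label{s2}

\subsection{Notation}

After a constant unitary change of basis we have
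\[
\alpha^1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\alpha^2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
We put
\[
e=e_+=\begin{pmatrix}\cos\frac\theta2\\ \sin\frac\theta2\end{pmatrix},\qquad
e_-=\begin{pmatrix}-\sin\frac\theta2\\ \cos\frac\theta2\end{pmatrix},\qquad \theta\in\mathbb T:=\mathbb R/4\pi\mathbb Z,
\]
and $u=t-r$, $\rho=t+\jb x\sim\jb{t+r}$. The letter $\Gamma$ denotes one of
\[
\p_t,\quad\p_j,\quad L_j=x_j\p_t+t\p_j,\quad\Omega=\p_\theta,\quad L_0=t\p_t+r\p_r.
\]
As in \cite{Ba}, the fields $\hat\Gamma$ are obtained on replacing $L_j$ and $\Omega$ by $\hat L_j=L_j-\frac12\alpha^j$ and $\hat\Omega=\Omega+\frac12\alpha^1\alpha^2$. We write $\Gamma^I$, $\hat\Gamma^I$ for products of $|I|$ such fields in any order, and
\[
|\phi|_k:=\sum_{|I|\le k}|\Gamma^I\phi|\sim\sum_{|I|\le k}|\hat\Gamma^I\phi|.
\]
The fields $\p$ and $\hat\Omega$ commute with $D$, while $D\hat L_j=(L_j+\frac12\alpha^j)D$ and $DL_0=(L_0+1)D$. Hence
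\begin{equation}\label{comm}
|D\hat\Gamma^I\phi|\lesssim|D\phi|_{|I|}.
\end{equation}

We use the standard local theory of semilinear symmetric hyperbolic systems. Data in $C_c^\infty$ give a smooth solution, which propagates with speed at most one and continues as long as it is bounded. Locally bounded solutions are unique.

\subsection{Estimates on the vector fields and linear waves}

The first lemma collects known facts. For $i)$ see \cite[Proposition 6.5.1]{Ho} and \cite{So}. Part $ii)$ is H\"ormander's $L^1$--$L^\infty$ estimate; see \cite[Theorems 4.6.1, 4.6.2]{LZ}.

\begin{lem}\label{known}
For smooth functions with compact support in $x$:
\begin{itemize}
\item[$i)$] $\rho^{1/2}\jb u^{1/2}|\phi(t,x)|\lesssim\big\||\phi(t)|_2\big\|_{L^2}$ and $\jb u|\p\phi|\lesssim\sum_{|I|=1}|\Gamma^I\phi|$.
\item[$ii)$] If $(\p_t^2-\Delta)\Phi=G$ with zero Cauchy data, then
\[
\|\Phi(t)\|_{L^\infty}\lesssim\jb t^{-\frac12}\int_0^t\jb\tau^{-\frac12}\big\||G(\tau)|_1\big\|_{L^1}\,d\tau.
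\]
\end{itemize}
\end{lem}

\begin{lem}\label{lin}
\begin{itemize}
\item[$i)$] For $0<\kappa<1$ we have $|S(t)f|\lesssim\|f\|_\kappa\,\rho^{-1/2}\jb u^{-\kappa}$.
\item[$ii)$] Let $-1<p<\frac12$. If $w$ is the free wave with Cauchy data $(0,g)$ and $|g|\le\jb x^{-1-p}$, then $|w|\lesssim\rho^{-p}$.
\end{itemize}
\end{lem}

\begin{proof}
$i)$ If $f$ is supported in $|x|\le2$, then $|S(t)f|\lesssim\|f\|_{H^2}\rho^{-1/2}\jb u^{-3/2}$. For $u\le4$ this follows from Lemma \ref{known} $i)$, \eqref{comm} and finite propagation speed. For $u\ge4$, use $S(t)f=(\p_t-\alpha^j\p_j)(E*f)$ with $E=\frac1{2\pi}(t^2-|x|^2)_+^{-1/2}$, and differentiate the kernel.

A general $f$ is a sum of dyadic pieces $f_R$, $R=1,2,4,\dots$, supported in $|x|\le2R$, with $\|f_R(R\,\cdot)\|_{H^2}\lesssim R^{-1/2-\kappa}\|f\|_\kappa$. By scaling,
\[
|S(t)f|\lesssim\|f\|_\kappa\,\rho^{-\frac12}\sum_RR^{-\kappa}(1+|u|/R)^{-\frac32}\lesssim\|f\|_\kappa\,\rho^{-\frac12}\jb u^{-\kappa}.
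\]

$ii)$ We have $|w|\le E*\jb{\cdot}^{-1-p}$, which settles the case $t+r\le1$. Otherwise replace $\jb y$ by $|y|$ and scale to $t+r=1$. If $t\le\frac14$, then $|y|\ge\frac12$ on the domain of integration. If $t\ge\frac14$, the integral of $E(t,\cdot)$ over any disc of radius $\lambda\le1$ is $O(\lambda^{3/2})$. The dyadic sum over $|y|\sim\lambda$ then converges, since $p<\frac12$.
\end{proof}

\subsection{Reformulation along outgoing rays}

Write $\phi=r^{-1/2}(a[\phi]e_++b[\phi]e_-)$.

\begin{lem}\label{polar}
If $D\phi=G$, then $a=a[\phi]$ and $b=b[\phi]$ satisfy
\begin{equation}\label{ab}
(\p_t+\p_r)a+r^{-1}\p_\theta b=r^{\frac12}e_+^*G,\qquad
(\p_t-\p_r)b+r^{-1}\p_\theta a=r^{\frac12}e_-^*G.
\end{equation}
Moreover, $\p_\theta a=a[\hat\Omega\phi]$, $\p_\theta b=b[\hat\Omega\phi]$, and
\begin{equation}\label{Lb}
(t+r)(\p_t+\p_r)b=b[L_0\phi]+\omega_jb[\hat L_j\phi]+\frac t{2r}b.
\end{equation}
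\end{lem}

\begin{proof}
We have $\alpha^j\p_j=\alpha_r\p_r+r^{-1}\alpha_\theta\p_\theta$, where $\alpha_re_\pm=\pm e_\pm$ and $\alpha_\theta e_\pm=e_\mp$. Also $\p_\theta e_\pm=\pm\frac12e_\mp$ and $\hat\Omega e_\pm=0$. These give \eqref{ab} and the formulas for $\p_\theta$. For \eqref{Lb}, use $(t+r)(\p_t+\p_r)=L_0+\omega_j\hat L_j+\frac12\alpha_r$ and $e_-^*\alpha_r=-e_-^*$.
\end{proof}

For fixed $(u,\theta)$ we consider the \emph{ray} $(t,x)=(r+u,r\omega)$, $r\ge\jb u$, with parameter $s=\log r$. On it $\rho\sim r$ and $d/ds=r(\p_t+\p_r)$.

\section{Proof of Theorem \ref{thm1}}

Put $\kappa_0=\min(\kappa,\frac12)$. Increasing $\kappa_1$ if necessary, we may write $\kappa_1=\kappa_0-5\dz$, with $\dz>0$ so small that
\begin{equation}\label{q}
q:=\kappa/\kappa_1>1\quad\text{satisfies}\quad q(1-2\kappa_0+7\dz)\le1-\kappa.
\end{equation}
This is possible because $\kappa(1-2\kappa_0)/\kappa_0<1-\kappa$.

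\subsection{Energy and flux estimate}

Let $\|\phi(t)\|:=\|\rho^{\kappa_0-1/2}\phi(t)\|_{L^2}$.

\begin{lem}\label{energy}
Let $\phi$ be smooth with compact support in $x$. For every $u\in\mathbb R$,
\[
\|\phi(t)\|+\Big(\iint_{\substack{\tau-r=u\\0\le\tau\le t}}\rho^{2\kappa_0-1}|b[\phi]|^2\,d\theta\,d\tau\Big)^{\frac12}\lesssim\|\phi(0)\|+\int_0^t\|D\phi(\tau)\|\,d\tau.
\]
\end{lem}

\begin{proof}
The weight $w=\rho^{2\kappa_0-1}$ satisfies $\p_tw+\alpha^j\p_jw\le0$. Therefore
\[
\p_t(w|\phi|^2)+\p_j(w\phi^*\alpha^j\phi)\le2w|\phi||D\phi|.
\]
Integrate first over the slab $0\le\tau\le t$, and then over its part $\tau-r\le u$. The flux through the cone has density $wr(|\phi|^2-\phi^*\alpha_r\phi)=2w|b[\phi]|^2$.
\end{proof}

\subsection{A priori estimates}

The next proposition uses no structure of $F$. We write $a=a[\psi]$ and $b=b[\psi]$.

\begin{prop}\label{apriori}
There is $\eta_0>0$ with the following property. Let $\psi_0\in C_c^\infty$, $\|\psi_0\|_\kappa\le\ez\le\eta_0$, and suppose that the solution exists on $[0,T]$ with
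\begin{equation}\label{hyp}
|\psi|\le\eta_0\rho^{-\frac12}.
\end{equation}
Then, for $t\le T$, with constants depending only on $F,\kappa,\dz$,
\begin{align}
|b|+\Big|\frac{da}{ds}-P_\theta(a)\Big|&\lesssim\ez e^{-\kappa_1s}\qquad\text{on every ray},\label{ray}\\
|\psi-S(t)\psi_0|&\lesssim\ez^3\jb u^{-1}\rho^{\frac12-2\kappa_0+7\dz}.\label{duh}
\end{align}
\end{prop}

\begin{proof}
{\bf Bootstrap setting.} Assume that
\begin{equation}\label{bs}
|\psi|_1\le M\ez\rho^{-\frac12+\dz},\qquad M\eta_0\le1.
\end{equation}
Implied constants will not depend on $M$ or $\eta_0$.

\medskip\noindent{\bf Step 1.} Energies. By Sobolev's inequality, $\jb x^{k+\frac12+\kappa}|\nabla^k\psi_0|\lesssim\ez$ for $k\le1$. Eliminating time derivatives by the equation, we get $\big\||\psi|_3(0)\big\|\lesssim\ez$. In particular, \eqref{bs} holds initially if $M$ is large, by Lemma \ref{known} $i)$.

Put $E_k(t)=\ez+\int_0^t\big\||\N(\psi)|_k\big\|\,d\tau$. By \eqref{comm} and Lemma \ref{energy}, $E_k$ controls $\big\||\psi|_k\big\|$ and the fluxes of $\hat\Gamma^I\psi$, $|I|\le k$. We have
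\[
|\N(\psi)|_1\lesssim|\psi|^2|\psi|_1,\qquad
|\N(\psi)|_k\lesssim|\psi|^2|\psi|_k+|\psi|_1^2|\psi|_{k-1}\quad(k=2,3).
\]
For small $\eta_0$, \eqref{hyp} and \eqref{bs} give
\[
E_k'\le\dz(1+t)^{-1}E_k+C(1+t)^{-1+2\dz}E_{k-1},
\]
where the last term is absent for $k=1$. Thus
\begin{equation}\label{Ek}
E_k(t)\lesssim\ez(1+t)^{(2k-1)\dz},\qquad k=1,2,3.
\end{equation}
The function $\tilde\rho=(1+t^2+r^2)^{1/2}\sim\rho$ satisfies $|\Gamma^I\tilde\rho|\lesssim\tilde\rho$. Applying Lemma \ref{known} $i)$ to $\tilde\rho^{\kappa_0-1/2}\Gamma^I\psi$, $|I|\le1$, we obtain $|\psi|_1\lesssim\ez\rho^{-\kappa_1}\jb u^{-1/2}$. Hence
\begin{equation}\label{away}
|\psi|_1\lesssim\ez\rho^{-\frac12-\kappa_1}\qquad\text{for }r\le2\jb u.
\end{equation}

\medskip\noindent{\bf Step 2.} Estimates on rays. Fix $u$. Let $a_I,b_I$ be the components of $\hat\Gamma^I\psi$, and put $B(r)=\sum_{|I|\le2}\sup_\theta|b_I|$. Sobolev's inequality in $\theta$, the flux bound of order three and the Cauchy--Schwarz inequality give
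\begin{equation}\label{B}
\int_{r_1}^{r_2}B\,\frac{dr}r\lesssim r_1^{-\frac12}\cdot\ez r_1^{\frac12-\kappa_0+5\dz}=\ez r_1^{-\kappa_1},\qquad\jb u\le r_1\le r_2\le2r_1.
\end{equation}
For $|I|\le1$, \eqref{Lb} gives $|db_I/ds|\lesssim B$. Use \eqref{B} on $[r/2,r]$ if $r\ge2\jb u$, and \eqref{away} otherwise. We find
\begin{equation}\label{bI}
|b_I|\lesssim\ez r^{-\kappa_1},\qquad|I|\le1.
\end{equation}
By \eqref{ab}, \eqref{comm} and \eqref{hyp},
\[
\sum_{|I|\le1}\Big|\frac{da_I}{ds}\Big|\lesssim B+\eta_0^2\sum_{|I|\le1}|a_I|.
\]
Gronwall's inequality from $r=\jb u$, with \eqref{away} and \eqref{B}, yields $|a_I|\lesssim\ez r^\dz$ for small $\eta_0$. Together with \eqref{away} and \eqref{bI}, this gives \eqref{bs} with a constant independent of $M$. Choosing first $M$ and then $\eta_0$ closes the bootstrap.

Finally,
\[
\frac{da}{ds}=-\p_\theta b+e_+^*\N(ae_++be_-),
\]
so \eqref{ray} follows from \eqref{bI} and \eqref{hyp}.

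\medskip\noindent{\bf Step 3.} The Duhamel term. Following Bournaveas \cite{Bo}, as in \cite{Z}, let $\Psi$ solve $(\p_t^2-\Delta)\Psi=\N(\psi)$ with zero data. Then $\psi-S(t)\psi_0=(\p_t-\alpha^j\p_j)\Psi$. By Lemma \ref{known} $i)$, it suffices to prove
\[
|\Gamma\Psi|\lesssim\ez^3\rho^{-p},\qquad p:=2\kappa_0-\tfrac12-7\dz\in(-1,\tfrac12).
\]
The function $\Gamma\Psi$ has Cauchy data $(0,g)$ with $|g|\lesssim\jb x|\psi_0|^3\lesssim\ez^3\jb x^{-1-p}$. Lemma \ref{lin} $ii)$ handles their contribution.

The source $G$ of $\Gamma\Psi$ satisfies $|G|_1\lesssim|\psi|_1|\psi|_2^2$. Fix $(t,x)$ and put $\rho_0=\rho(t,x)$. We may multiply $G$ by a cutoff $\chi(\tilde\rho/\rho_0)$ that equals one on the backward cone of $(t,x)$. We take it supported in $\rho\lesssim\rho_0$, and in $\rho\sim\rho_0$ if $r\ge2t+2$. By \eqref{Ek} and the improved bound \eqref{bs}, for $\tau\le t$,
\[
\big\||\chi G(\tau)|_1\big\|_{L^1}\lesssim\ez^3\rho_0^{1-2\kappa_0+6\dz}\times
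\begin{cases}\jb\tau^{-\frac12+\dz},&r\le2t+2,\\ \rho_0^{-\frac12+\dz},&r\ge2t+2.\end{cases}
\]
In both cases Lemma \ref{known} $ii)$ gives the bound $\ez^3\rho_0^{-p}$.
\end{proof}

\begin{lem}\label{shadow}
Decrease $\eta_0$ if necessary. In the setting of Proposition \ref{apriori}, fix a ray and a point $s_1$ on it with $t\le T$. The solution $A$ of \eqref{ode} with $A(s_1)=a(s_1)$ exists on $[\log\jb u,s_1]$, and there
\[
|A(s)-a(s)|\lesssim\ez e^{-\kappa_1s},
\]
uniformly in $s_1$.
\end{lem}

\begin{proof}
Let $C_0$ be the constant in \eqref{ray}, and note that $|a|\le\eta_0$. Take $\eta_0$ so small that every $P_\theta$ has Lipschitz constant at most $\kappa_1/2$ on the disc of radius $(2+2C_0/\kappa_1)\eta_0$. While $A$ stays in this disc,
\[
|A(s)-a(s)|\le\int_s^{s_1}e^{\frac{\kappa_1}2(s'-s)}C_0\ez e^{-\kappa_1s'}ds'\le\frac{2C_0}{\kappa_1}\ez e^{-\kappa_1s}.
\]
This bound keeps $A$ in the interior of the disc.
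\end{proof}

\subsection{Sufficiency of (S)}

First let $\psi_0\in C_c^\infty$, and assume \eqref{hyp} on $[0,T]$. If $r\le\jb u^q$, then $\rho\lesssim\jb u^q$. In this region \eqref{decay} follows from \eqref{duh}, \eqref{q} and Lemma \ref{lin} $i)$.

Consider a point with $s_1=\log r>s_0:=q\log\jb u$, and let $A$ be given by Lemma \ref{shadow}. Since $e^{-\kappa_1s_0}=\jb u^{-\kappa}$, condition (S) gives
\[
|a(s_1)|=|A(s_1)|\le K|A(s_0)|\lesssim|a(s_0)|+\ez\jb u^{-\kappa}\lesssim\ez\jb u^{-\kappa}.
\]
By \eqref{ray}, $b(s_1)$ obeys the same bound. So \eqref{decay} holds on $[0,T]$. For small $\ez$ it improves \eqref{hyp}, and the solution is global.

Now let $s_1\to\infty$ in Lemma \ref{shadow}. A subsequence of the functions $A$ converges to a solution of \eqref{ode} with $|A-a|\lesssim\ez e^{-\kappa_1s}$. With \eqref{ray}, this is \eqref{asym}.

General data are limits of $C_c^\infty$ data in $\|\cdot\|_\kappa$. The corresponding solutions are uniformly bounded. By Lemma \ref{energy} for differences, and by \eqref{Ek}, they converge locally uniformly to a solution. The bound \eqref{decay} passes to the limit. So does \eqref{asym}, after extracting a subsequence of the functions $A$ on each ray. This proves part $i)$.

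\subsection{Necessity of (S)}

In this subsection and in Sect.~\ref{s4} we take $\kappa=\frac12$.

\begin{lem}\label{radlem}
Let $f\in C_c^\infty$. With constants depending only on $F$ and an upper bound for $\|f\|_{1/2}$:
\begin{itemize}
\item[$i)$] On every ray, $|a[S(t)f]-\RR_f|\lesssim r^{-\kappa_1}$. Moreover, $\RR_f$ is continuous and $|\RR_f|\lesssim\jb u^{-1/2}$.
\item[$ii)$] If $f\ne0$, then $\RR_f$ does not vanish identically on $\mathbb R\times J$ for any open interval $J$.
\item[$iii)$] Let $\psi$ have data $\ez f$, with $\ez$ small, and satisfy \eqref{hyp}. Put $s_0=\log\max(\jb u,1/\ez)$. Then, for $t\le T$,
\[
|\psi-\ez S(t)f|\lesssim\ez^2\rho^{-\frac12}\quad\text{if }r\le e^{s_0},\qquad
|a(s_0)-\ez\RR_f|\lesssim\ez^{1+\kappa_1}.
\]
\end{itemize}
\end{lem}

\begin{proof}
$i)$ Apply \eqref{ray} with $F=0$ to a small multiple of $f$, using Lemma \ref{lin}. This gives a limit along each ray, with the stated bounds. The limit is the $e(\theta)$-component of the Friedlander radiation field \cite[Sect.~6.2]{Ho} of the free wave with data $(f,g)$, $g=-\alpha^j\p_jf$. By Poisson's formula that field is
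\[
\frac1{2\sqrt2\,\pi}\int_{\omega\cdot y>-u}\frac{g-\omega\cdot\nabla f}{\sqrt{u+\omega\cdot y}}\,dy.
\]
Tangential derivatives integrate to zero and $e^*\alpha_r=e^*$, so we obtain \eqref{rad}.

$ii)$ If $\RR_f(\cdot,\theta)=0$, Abel inversion shows that the Radon transform of $e(\theta)^*f$ in the direction $\omega$ vanishes. Hence $e(\theta)^*\hat f(\lambda\omega)=0$ for all $\lambda\in\mathbb R$. By analyticity this extends from $\theta\in J$ to all $\theta$. Since $e(\theta+\pi)=e_-(\theta)$, we get $\hat f=0$.

$iii)$ If $r\le e^{s_0}$, then $\rho\lesssim\max(\jb u,1/\ez)$. Now use \eqref{duh} and $i)$.
\end{proof}

Suppose that the conclusion of Theorem \ref{thm1} $ii)$ is false. Then all data that are supported in the unit disc and sufficiently small in $C^\infty$ give solutions that satisfy \eqref{hyp}, and hence are global.

By Lemma \ref{radlem} $ii)$ and rotation invariance of the free equation, there are $u_0$ and a bounded family $f_\theta$ of smooth functions, supported in the unit disc, with $\RR_{f_\theta}(u_0,\theta)=1$. Fix a small $\ez$. Consider the data $\ez zf_\theta$, where $z\in\mathbb C$ and $|z|\le2$, and the ray $(u_0,\theta)$. Let $s_1>s_0=\log(1/\ez)$, and let $A_z$ be the solution from Lemma \ref{shadow}. The map $z\mapsto A_z(s_0)$ is continuous, and Lemma \ref{radlem} $iii)$ gives
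\[
|A_z(s_0)-\ez z|\le C\ez^{1+\kappa_1}\le\ez,
\]
uniformly in $s_1$ and $\theta$. By Brouwer's theorem, the image of this map contains the closed disc of radius $\ez$. So every solution of \eqref{ode} with $|A(s_0)|\le\ez$ is some $A_z$. It exists up to $s_1$, and $|A(s_1)|=|a(s_1)|\le\eta_0$. Since $s_1$ is arbitrary, the scaling $A\mapsto\lambda A(\lambda^2s)$ gives (S) with $K=\eta_0/\ez$. Theorem \ref{thm1} is proved.

\section{Proof of Theorem \ref{thm2}}\label{s4}

By Lemma \ref{radlem}, the maximum in \eqref{life} is attained and positive. Let $\Phi^\theta_\sigma$ be the flow of \eqref{ode}. Then
\begin{equation}\label{flow}
|\Phi^\theta_\sigma(z)|^2=\frac{|z|^2}{1-2\sigma\re c(\theta)|z|^2}.
\end{equation}

\subsection{The lower bound}\label{lower}

Fix $\sigma<\sigma_*$. By \eqref{flow}, $|\Phi^\theta_{\sigma'}(\RR_f(u,\theta))|\le M_0$ for some $M_0$, all $0\le\sigma'\le\sigma$ and all $(u,\theta)$. Assume that $|\psi|\le M\ez\rho^{-1/2}$ on $[0,T]$, where $T\le e^{\sigma/\ez^2}$. For small $\ez$, Proposition \ref{apriori} and Lemma \ref{radlem} $iii)$ apply.

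On each ray we have $\ez^2(s-s_0)\le\sigma$, and the relevant Lipschitz constant of $P_\theta$ is $O_{M,M_0}(\ez^2)$. So \eqref{ray} and the forward Gronwall inequality give
\begin{equation}\label{profile}
\big|a(s)-\ez\Phi^\theta_{\ez^2(s-s_0)}(\RR_f(u,\theta))\big|\le C_{M,\sigma}\,\ez^{1+\kappa_1},\qquad s\ge s_0.
\end{equation}
For small $\ez$ it follows that $|\psi|\le C(1+M_0)\ez\rho^{-1/2}$ everywhere, with $C$ independent of $M$. A large choice of $M$ closes the bootstrap. Hence $\liminf\ez^2\log T_\ez\ge\sigma_*$.

\subsection{Blow-up of slowly varying solutions}

\begin{lem}\label{flat}
Let $d\in\mathbb C$ with $\re d=\frac12$, and put $\N^0(\phi)=(d|\phi_1|^2\phi_1,0)$. There are $k\ge3$ and $\dz_0>0$ with the following property. Let $\tilde\N$ be cubic, with coefficients within $\dz_0$ of those of $\N^0$. Let $f=(f_1,f_2)\in C_c^\infty$ satisfy
\begin{equation}\label{flathyp}
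\Lambda:=\|f_1\|_{L^\infty}>0,\qquad\|f_2\|_{L^\infty}\le\Lambda,\qquad\|\nabla^kf\|_{L^2}\le\dz_0\Lambda^{2k-1}.
\end{equation}
Then the solution of $D\phi=\tilde\N(\phi)$, $\phi(0)=f$, has lifespan at most $2\Lambda^{-2}$.
\end{lem}

\begin{proof}
We show that, after a time at most $\Lambda^{-2}$, \eqref{flathyp} holds again with some $\Lambda'\ge2\Lambda$. Iteration then makes $\phi$ unbounded by time $\frac43\Lambda^{-2}$.

By scaling, assume that $\Lambda=1$. We shall choose $k$, then $\vartheta\in(0,\frac1{16}]$, and then $\dz_0\le1$. We work on $0\le t\le1-\vartheta$ in the variable $y=\lambda x$, where $\lambda^{k-1}=\dz_0$. In this variable
\[
\p_t\phi+\lambda\alpha^j\p_j\phi=\tilde\N(\phi),\qquad\|\nabla^kf\|_{L^2}\le1.
\]
We use repeatedly the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\nabla^jv\|_{L^{2k/j}}\le C_k\|v\|_{L^\infty}^{1-j/k}\|\nabla^kv\|_{L^2}^{j/k},\qquad0\le j\le k.
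\end{equation}

\medskip\noindent{\bf Step 1.} The ODE. The solution of $\p_t\phi^0=\N^0(\phi^0)$ with data $f$ is
\[
\phi^0=(f_1Q^{-d},f_2),\qquad Q=1-t|f_1|^2\ge1-t\ge\vartheta.
\]
By \eqref{GN}, $\|\nabla^jQ\|_{L^{2k/j}}\le C_k$. The first derivative is smaller where $Q$ is small. Indeed, if a prime denotes either partial derivative, integration by parts gives
\[
(k-1)\int\frac{Q'^{2k}}{Q^k}=(2k-1)\int\frac{Q'^{2k-2}}{Q^{k-1}}\,Q''.
\]
By H\"older's inequality, $\|Q^{-1/2}\nabla Q\|_{L^{2k}}^2\le C_k\|\nabla^2Q\|_{L^k}\le C_k$. (This is an inequality of Lions--Villani type \cite{LV}.) Therefore $\|Q^{-1}\nabla^jQ\|_{L^{2k/j}}\le C_k\vartheta^{-j/2}$ for every $1\le j\le k$. The chain rule and H\"older's inequality give
\begin{equation}\label{odeflat}
\|\nabla^j\phi^0\|_{L^{2k/j}}\le C_k\vartheta^{-\frac{1+j}2},\qquad0\le j\le k.
\end{equation}

\medskip\noindent{\bf Step 2.} Comparison. As long as $\|\phi-\phi^0\|_{L^\infty}\le1$, we have $|\phi|\le3(1-t)^{-1/2}$. The energy estimate and \eqref{GN} then bound $\|\nabla^k\phi\|_{L^2}$, and hence $\|\nabla\phi\|_{L^\infty}$, by a constant $C_{k,\vartheta}$. Gronwall's inequality at fixed $y$ gives
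\[
\|\phi-\phi^0\|_{L^\infty}\le C_{k,\vartheta}(\lambda+\dz_0).
\]
For small $\dz_0$, the solution therefore exists up to $1-\vartheta$ with $\|\phi-\phi^0\|_{L^\infty}\le1$. Apply \eqref{GN} to $\phi-\phi^0$. If $\dz_0$ is small enough in terms of $k$ and $\vartheta$, we find that $\phi$ also satisfies \eqref{odeflat} for $j\le k-1$, with $C_k$ independent of $\vartheta$.

\medskip\noindent{\bf Step 3.} Top order. Let $\p^k$ be a spatial derivative of order $k$. Then $\p^k\tilde\N(\phi)$ is the sum of $\tilde\N'(\phi)\p^k\phi$ and of triple products with $k$ derivatives in total and at most $k-1$ on each factor. By Step 2,
\[
\frac d{dt}\|\p^k\phi\|_{L^2}\le\frac{B_0}{1-t}\|\p^k\phi\|_{L^2}+C_k\vartheta^{-\frac{3+k}2},
\]
where $B_0$ depends only on $d$, and not on $k$. Returning to the variable $x$, we have at time $1-\vartheta$
\[
\|\nabla_x^k\phi\|_{L^2}\le\dz_0C_k\vartheta^{-B_0-\frac{3+k}2},\qquad
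\Lambda':=\|\phi_1\|_{L^\infty}\ge\tfrac12\vartheta^{-\frac12}\ge2\ge\|\phi_2\|_{L^\infty}.
\]
Fix $k>2B_0+4$, so that $B_0+\frac{3+k}2<k-\frac12$. For small $\vartheta$ the first bound is at most $\dz_0\Lambda'^{2k-1}$, as required.
\end{proof}

\subsection{The upper bound}

Let $f$ be supported in $|x|\le R$, and let $(u_*,\theta_*)$ be a maximum point in \eqref{life}. Put $U=u_*+1$ and fix $\beta>0$. Constants may depend on $f$ and $\beta$, but not on $\ez$.

\medskip\noindent{\bf Step 1.} Estimates in a strip. In the coordinates $(t,u,\theta)$, with $r=t-u$, the pair $V=(a,b)$ vanishes for $u\le-R$ and solves
\begin{equation}\label{strip}
\begin{aligned}
\p_ta+r^{-1}\p_\theta b&=r^{-1}e_+^*\N(ae_++be_-),\\
(\p_t+2\p_u)b+r^{-1}\p_\theta a&=r^{-1}e_-^*\N(ae_++be_-).
\end{aligned}
\end{equation}
Let $\bar u(t)\in[-R-\frac12,U]$ be nonincreasing and piecewise smooth, and put $\Sigma_t=[-R-1,\bar u(t)]\times\mathbb T$. Fix $t_0$ such that $r\ge t/2\ge1$ in this strip for $t\ge t_0$.

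The system is symmetric, and the boundary terms at $u=\bar u(t)$ have the favourable sign. Commuting $\p_u$ with $r^{-1}\p_\theta$ produces coefficients of size $O(t^{-2})$. The Moser estimate on $\Sigma_t$ therefore gives
\begin{equation}\label{Hk}
\|V(t)\|_{H^k(\Sigma_t)}\le C_k\ez\exp\Big(C_k\int_{t_0}^t\|V(\tau)\|_{L^\infty(\Sigma_\tau)}^2\frac{d\tau}\tau\Big).
\end{equation}
Here $\|V(t_0)\|_{H^k}\le C_k\ez$ by the local theory.

\medskip\noindent{\bf Step 2.} Choice of the blow-up point. Let $t_1=\exp(\sigma_*/2\ez^2)$, and take $\bar u=U$ for $t\le t_1$. By Sect.~\ref{lower}, $|V|\lesssim\ez$ up to time $t_1$. By \eqref{Hk}, $g:=\ez^{-1}a(t_1,\cdot)$ is bounded in every $C^k(\Sigma_{t_1})$. By \eqref{profile}, it converges uniformly to $\Phi^\theta_{\sigma_*/2}(\RR_f)$ as $\ez\to0$. In view of \eqref{flow}, $h:=2\re c\,|g|^2$ converges uniformly to a function whose maximum is $2/\sigma_*$, attained at $(u_*,\theta_*)$.

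Let $(u_\ez,\theta_\ez)$ minimize $1/h+\beta u$ on $\{h>0\}\cap\Sigma_{t_1}$, and put $h_\ez=h(u_\ez,\theta_\ez)$. Comparison with $(u_*,\theta_*)$ gives
\[
-R<u_\ez\le u_*+o(1),\qquad\frac{\sigma_*}2-o(1)\le\frac1{h_\ez}\le\frac{\sigma_*}2+\beta(u_*+R)+o(1).
\]
The minimum is thus interior, and $\p_u(1/h)=-\beta$ there. Define
\[
T=t_1\exp\Big(\frac1{\ez^2h_\ez}\Big),\qquad\ell=\frac{\ez^2}\beta,\qquad W=\log\frac Tt-\frac{u-u_\ez}\ell.
\]
We have $\ez^2\log T\le\sigma_*+\beta(u_*+R)+o(1)$, and $\beta$ is arbitrary. It therefore suffices to prove that $T_\ez\le2T$ for small $\ez$. Suppose instead that $T_\ez>2T$ along a sequence $\ez\to0$.

\medskip\noindent{\bf Step 3.} The approximation up to amplitude one. Let $A$ solve $t\p_tA=c|A|^2A$ with $A(t_1)=\ez g$. Then
\[
|A|^2=\frac{\ez^2|g|^2}Q,\qquad Q=1-\ez^2h\log\frac t{t_1}.
\]
For $t_1\le t\le2T$, either $Q\ge\frac12$ or $h\gtrsim1$. In the second case the minimizing property gives $Q\ge\ez^2hW$. So $A$ is defined wherever $W>0$, and there $|A|^2\lesssim\ez^2+1/W$.

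Fix $w\in(0,1)$. For $t_1<t\le2T$, take
\[
\bar u(t)=u_\ez+\ell\min\big(1,\log(T/t)-w\big).
\]
On $\Sigma_t$ we have $W\ge\max(w,\log(T/t)-1)$. Consequently
\begin{equation}\label{logloss}
\int_{t_1}^{2T}\big(\ez^2+\|A\|_{L^\infty(\Sigma_t)}^2\big)\frac{dt}t\le C_w\log\frac1\ez.
\end{equation}
In the bounds $\ez^{-C}$ below, $C$ may depend on $w$ and on the number of derivatives. Note that $t_1$ exceeds every power of $1/\ez$.

Assume that $|a-A|+|b|\le\ez$ on $\Sigma_t$, from $t_1$ up to some time. This holds strictly at $t_1$, by \eqref{ray}. Then \eqref{Hk} and \eqref{logloss} give $\|V\|_{C^k(\Sigma_t)}\le\ez^{-C}$ for every $k$. A backward characteristic of $\p_t+2\p_u$ stays in the strip and reaches $u=-R$ in bounded time. Integrating the second equation of \eqref{strip} and its $(u,\theta)$-derivatives along it, we get $\|b\|_{C^k}\le\ez^{-C}/t$. The first equation now gives $|t\p_ta-c|a|^2a|\le\ez^{-C}/t$. By Gronwall's inequality and \eqref{logloss},
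\begin{equation}\label{close}
|a-A|+|b|\le\ez^{-C}/t_1.
\end{equation}
This improves the assumption, so all these estimates hold up to time $2T$.

For $t\ge T/4$ and all $j,k$, we also have
\begin{equation}\label{time}
\|\p_t^ja\|_{C^k(\Sigma_t)}\le\ez^{-C}t^{-j},\qquad\|\p_t^jb\|_{C^k(\Sigma_t)}\le\ez^{-C}t^{-j-1}.
\end{equation}
This follows by induction on $j$, each step using a bounded interval of earlier times. Given \eqref{time} up to order $j$, the first equation bounds $\p_t^{j+1}a$. The second then gives
\[
(\p_t+2\p_u)\p_t^{j+1}b=O(\ez^{-C}t^{-1})\,\p_t^{j+1}b+O(\ez^{-C}t^{-j-2}).
\]
We integrate this along characteristics as before, and then do the same for its $(u,\theta)$-derivatives in turn.

\medskip\noindent{\bf Step 4.} The boost. Passing to a subsequence, we have $c(\theta_\ez)\to c_0$. Here $\re c_0>0$, because $h_\ez\gtrsim1$ and $g$ is bounded. Rotate so that $\theta_\ez=0$. This replaces $\N$ by a member of a compact family of cubic maps. Put
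\[
d=\frac{c_0}{2\re c_0},\qquad\lambda=\Big(\frac\ell{2T}\Big)^{\frac12},
\]
and define $X,Y,Z$ and $\phi$ by
\[
t+x_1=2TX,\quad t-x_1=u_\ez+\ell Z,\quad x_2=\lambda TY,\qquad
\phi=(2T\re c_0)^{\frac12}(\psi_1,\lambda^{-1}\psi_2).
\]
The equation becomes
\[
\p_X\phi_1+\p_Y\phi_2=\frac{\N_1(\phi_1,\lambda\phi_2)}{2\re c_0},\qquad
\p_Z\phi_2+\p_Y\phi_1=\frac{\lambda\N_2(\phi_1,\lambda\phi_2)}{2\re c_0}.
\]
In the coordinates $\tau=X+Z-1$, $z=(X-Z-1,Y)$, this is $D\phi=\tilde\N_\ez(\phi)$. Since $e(0)=(1,0)^T$ and $\lambda\to0$, the coefficients of $\tilde\N_\ez$ converge to those of $\N^0$ in Lemma \ref{flat}.

In $C^\infty_{\rm loc}(\{X>0\})$ we have
\[
\frac tT\to X,\qquad\frac rT\to X,\qquad\frac\theta\lambda\to\frac YX,\qquad\frac{u-u_\ez}\ell\to Z-\frac{Y^2}{4X}.
\]
Taylor expansion of $1/h$ at $(u_\ez,0)$ shows that $W$ and $Q/(\ez^2h)$ have the same limit,
\[
W_0=-\log X-Z+\frac{Y^2}{4X}=-\tau+(X-1-\log X)+\frac{Y^2}{4X}.
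\]

Let $\mathcal O=\{\frac12<X<\frac32,\ Z<1,\ W_0>0\}$. For a suitable $w$ and small $\ez$, each compact subset of $\mathcal O$ lies in the region of Step 3. There
\[
A=\ez g\,(\ez^2h)^{-\frac c{2\re c}}\cdot\Big(\frac Q{\ez^2h}\Big)^{-\frac c{2\re c}}.
\]
The first factor has modulus $(2\re c)^{-1/2}$, and its $(X,Y,Z)$-derivatives tend to zero. By \eqref{close}, \eqref{time} and interpolation, $a-A\to0$ in $C^\infty_{\rm loc}(\mathcal O)$. By \eqref{time}, $\lambda^{-1}b$ and its derivatives are $O(\ez^{-C}T^{-1/2})$. Finally,
\[
r^{\frac12}\psi=\big(a\cos\tfrac\theta2-b\sin\tfrac\theta2,\ a\sin\tfrac\theta2+b\cos\tfrac\theta2\big).
\]
Along a further subsequence we conclude that, for some $\varphi\in\mathbb R$,
\begin{equation}\label{limit}
\phi\to\phi_\infty:=e^{i\varphi}X^{-\frac12}W_0^{-d}\Big(1,\frac Y{2X}\Big)\qquad\text{in }C^\infty_{\rm loc}(\mathcal O).
\end{equation}

\medskip\noindent{\bf Step 5.} Conclusion. On the slice $\tau=-\zeta$, write $z=\zeta^{1/2}y$. As $\zeta\to0^+$,
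\begin{equation}\label{limit2}
\zeta^d\phi_\infty\to e^{i\varphi}\Big(\big(1+\tfrac18y_1^2+\tfrac14y_2^2\big)^{-d},\,0\Big)\qquad\text{in }C^\infty_{\rm loc}(\mathbb R^2_y).
\end{equation}
Let $0\le\chi\le1$ be smooth, equal to one for $|y|\le1$ and to zero for $|y|\ge2$. We choose $M$ large, then $\zeta$ small, and then $\ez$ small. Put $\tilde f=\chi(y/M)\phi|_{\tau=-\zeta}$ and $\Lambda=\|\tilde f_1\|_{L^\infty}$. By \eqref{limit} and \eqref{limit2},
\begin{gather*}
\zeta\Lambda^2\ge\tfrac12,\qquad\|\tilde f_2\|_{L^\infty}\le\Lambda,\qquad|\nabla_z^j\tilde f|\le C_M\zeta^{-\frac{1+j}2}\quad(j\le k),\\
|\tilde f|\le CM^{-1}\zeta^{-\frac12}\quad\text{for }|y|\ge M/4.
\end{gather*}
In particular, $\|\nabla_z^k\tilde f\|_{L^2}\le C_M\zeta^{-k/2}\le\dz_0\Lambda^{2k-1}$. By Lemma \ref{flat}, the solution $\tilde\phi$ of $D\tilde\phi=\tilde\N_\ez(\tilde\phi)$ with data $\tilde f$ at $\tau=-\zeta$ becomes unbounded at some time $\tau_*\le3\zeta$.

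If $|z_0|\ge\frac12M\zeta^{1/2}$, the rescaled data $\zeta^{1/2}\tilde f(z_0+\zeta\,\cdot)$ have norm $O(M^{-1})+O_M(\zeta^{1/2})$ in $H^2$ of the disc of radius $6$. The small data local theory on a time interval of length $4$, with finite propagation speed, bounds $\tilde\phi(\tau,z_0)$ for $\tau<\tau_*$, uniformly in $z_0$.

If $|z_0|\le\frac12M\zeta^{1/2}$, finite propagation speed gives $\tilde\phi(\tau,z_0)=\phi(\tau,z_0)$. These points lie in a compact subset of $\{0<t<2T\}$, on which $\psi$ is smooth.

So $\tilde\phi$ is bounded up to $\tau_*$, which is a contradiction. Theorem \ref{thm2} is proved.

\section{Scattering under the null condition}

\noindent\textit{Proof of Theorem \ref{thm3}.} Write $\psi_-=e_-^*\psi$. By \eqref{asym} and \eqref{decay}, $|\psi_-|\lesssim\ez\rho^{-1/2-\kappa_1}$ everywhere. Since $P_\theta\equiv0$, we have $|e_+^*\N(\psi)|\lesssim|\psi|^2|\psi_-|$.

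Let $\phi=S(t)\phi_0$, with $\phi_0\in C_c^\infty$ and $\|\phi_0\|_{L^2}=1$. Then
\[
|\phi^*\N(\psi)|\lesssim|\phi||\psi|^2|\psi_-|+|\phi_-||\psi|^3.
\]
By \eqref{decay}, $\big\||\psi|^2\big\|_{L^2}\lesssim\ez^2\jb t^{-1/2}$. So the integral of the first term over $t\ge t_1$ is $O(\ez^3\jb{t_1}^{-\kappa_1})$.

For the second term, use the Cauchy--Schwarz inequality on each cone $t-r=u$, and Lemma \ref{energy} with $\kappa_0=\frac12$:
\[
\iint_{t\ge t_1}|\phi_-||\psi|^3\,dx\,dt\lesssim\int_{\mathbb R}\Big(\iint_{t\ge t_1}|\psi|^6r\,d\theta\,dt\Big)^{\frac12}du\lesssim\ez^3\jb{t_1}^{-\frac12}\int_{\mathbb R}\jb u^{-\frac32}du.
\]
By Duhamel's formula and duality,
\[
\|S(-t_2)\psi(t_2)-S(-t_1)\psi(t_1)\|_{L^2}\lesssim\ez^3\jb{t_1}^{-\kappa_1},\qquad t_2\ge t_1\ge0.
\]
The theorem follows with $\psi^+=\lim_{t\to\infty}S(-t)\psi(t)$. \qed

\end{document}
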